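\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Fact}{Fact}

\DeclareMathOperator{\tr}{tr}
\newcommand{\herm}{^{\mathsf{H}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\tH}{\widetilde{\mathbf{H}}}
\newcommand{\tD}{\widetilde{\mathbf{D}}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\avg}{\frac{1}{t}\sum_{\tau=0}^{t-1}}

\begin{document}

\title{A Short Analysis of Dynamic Transmit Covariance Design in MIMO Fading
Systems With Bounded Channel Estimation Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits two transmit covariance policies of Yu and Neely for MIMO
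fading links in which the channel distribution is unknown and the channel state
information at the transmitter (CSIT) has error at most $\delta$. Their two main
theorems show that the policies, one for instantaneous CSIT and one for delayed
CSIT, come within $O(\delta)$ of optimality. Both theorems are proved here from
the scalar inequality $\log\lambda\leq\lambda-1$ and one telescoping sum. The
proof needs no water-filling formula, no matrix calculus and no estimate of the
gradient error. It also gives smaller constants, which contain no explicit
factor depending on the number of antennas.
\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} throughput of a multiple-input multiple-output (MIMO)
fading link depends on how the transmitter spreads its power over space and
time. Classical designs of the transmit covariance assume that the channel
distribution is known \cite{Telatar}. In practice the transmitter often has only
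a sequence of channel estimates. Yu and Neely \cite{YN} show that such channel
state information at the transmitter (CSIT) is enough, up to a loss of order
$\delta$, if each estimate has error at most $\delta$. They treat two cases:
\begin{itemize}
\item Instantaneous CSIT: A drift-plus-penalty (DPP) policy approaches the best
channel-adaptive covariance policy and has an average power guarantee on every
sample path \cite[Theorem 1]{YN}. The proof of the power bound goes through the
water-filling solution of the per-slot problem, which is derived from Hadamard's
inequality and the KKT conditions. The proof of the utility bound factors the
covariance and differentiates with respect to the Gram matrix of the channel.
\item Delayed CSIT: A projected gradient policy approaches the best constant
covariance on every sample path \cite[Theorem 2]{YN}. The proof regards the
update direction as an inexact gradient. Its error is bounded by a mean value
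theorem for complex matrix functions and a Kronecker product formula for the
Jacobian of the matrix inverse.
\end{itemize}

This paper proves both theorems without these tools. Each policy is an
\emph{exact} algorithm for the rewards of the \emph{estimated} channels, so the
estimation error matters only through the values of the rewards. A single
inequality, \eqref{eq:key} below, compares these values. The same inequality
supplies the queue bound in the first case and the first order condition in the
second.

\subsection{Related work and our contributions}

The model, the algorithms and the $O(\delta)$ guarantees are due to \cite{YN},
which contains the only earlier proof of the two theorems known to us. Work
\cite{Wang} later obtained an $O(\delta)$ gap for a DPP policy with a different,
quadratic objective.

In the instantaneous CSIT case, comparison with a stationary policy and
tolerance to an additive error in the per-slot maximization are standard in DPP
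theory \cite{NeelyBook}. It is also well known that the queue update is a dual
subgradient step \cite{NeelySimple,YN}. Passing between true and estimated
rewards, and bounding the queue by a threshold above which nothing is sent, are
ideas of \cite[Lemmas 8 and 4]{YN}. The current paper keeps this outline and
replaces the matrix analysis beneath it.

In the delayed CSIT case, the current paper takes a different route from
\cite{YN} and never forms the true gradient. The telescoping argument is
Zinkevich's \cite{Zinkevich}. Transferring a regret bound from nearby surrogate
rewards is a familiar device, used for example in bandit optimization
\cite{FKM}.

Inequality \eqref{eq:key} is the classical tangent inequality for $\log\det$
\cite{Boyd}. An operator version, together with a trace norm perturbation bound,
is applied to MIMO capacity in \cite[Lemma 3.1]{BCM}. Our contribution is to
show that this one property of the reward suffices for both theorems. Lemmas
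\ref{lm:logdet} and \ref{lm:projection} below take the place of Lemmas 1--4, 6
and 8--10 of \cite{YN}, including Appendices B, C and E there. None of the
results just credited is assumed. The proofs use only the elementary facts
listed in Appendix \ref{app:facts}.

\section{Signal model and problem formulations}

\subsection{Signal model}

The model is that of \cite{YN}. A link with $N_T$ transmit antennas and $N_R$
receive antennas operates in slots $t\in\{0,1,2,\ldots\}$. The channel matrices
$\bH(t)\in\mathbb{C}^{N_R\times N_T}$ are independent and identically
distributed, and their distribution is unknown. The transmitter obtains an
estimate $\tH(t)$ of $\bH(t)$, either at slot $t$ (instantaneous CSIT) or at
slot $t+1$ (delayed CSIT). There are constants $B>0$ and $\delta\geq0$ such
that, with probability one,
\begin{equation}\label{eq:model}
\|\bH(t)\|_F\leq B,\qquad \|\tH(t)-\bH(t)\|_F\leq\delta,\qquad\forall t.
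\end{equation}
Hence $\|\tH(t)\|_F\leq B+\delta$. Here $\|\cdot\|_F$ is the Frobenius norm,
while $\|\cdot\|_2$ will denote the spectral norm. Sample path statements refer
to all paths on which \eqref{eq:model} holds.

The errors may be biased and may depend on present and past channels. The system
is causal, in that $\bH(t)$ is independent of everything observed or chosen
before slot $t$.\footnote{This is used only to make $\bH(t)$ independent of the
queue $Z(t)$ in Section \ref{sec:inst}. The same independence is used in
\cite[Appendix C]{YN}.}

\subsection{Problem formulation}

Let $\mathbb{S}_+^{N_T}$ be the set of $N_T\times N_T$ Hermitian positive
semidefinite matrices. The rate, in nats, of a covariance
$\bQ\in\mathbb{S}_+^{N_T}$ over a channel $\bH$ is
\[
f_{\bH}(\bQ)=\log\det(\bI+\bH\bQ\bH\herm).
\]
Write $f_t=f_{\bH(t)}$ for the true reward function and $\tf_t=f_{\tH(t)}$ for
the estimated one. A transmitter that uses $\bQ(t)$ at slot $t$ earns
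$R(t)=f_t(\bQ(t))$. Given a short term power limit $P$ and a long term limit
$\bar P$ with $0<\bar P\leq P$, put
\[
\mathcal{Q}=\{\bQ\in\mathbb{S}_+^{N_T}:\tr\bQ\leq P\},\qquad
\widetilde{\mathcal{Q}}=\{\bQ\in\mathbb{S}_+^{N_T}:\tr\bQ\leq\bar P\}.
\]
With instantaneous CSIT, the benchmark is the optimal value $R^{\text{opt}}$ of
the following problem over possibly randomized policies $\bS(\bH)$ that see the
true channel:
\begin{equation}\label{eq:adaptive}
\max\ \E[f_{\bH}(\bS(\bH))]\quad\text{s.t.}\quad
\E[\tr\bS(\bH)]\leq\bar P,\quad \bS(\bH)\in\mathcal{Q}.
\end{equation}
With delayed CSIT, the benchmark is a constant matrix $\bQ^*$ that maximizes
$\E[f_{\bH}(\bQ)]$ over $\widetilde{\mathcal{Q}}$. Its reward at slot $t$ is
$R^{\text{opt}}(t)=f_t(\bQ^*)$.

\subsection{Two lemmas common to both cases}

Hermitian matrices form a real vector space with inner product
$\langle\mathbf{X},\mathbf{Y}\rangle=\tr(\mathbf{X}\mathbf{Y})$ and norm
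$\|\cdot\|_F$. Define the Hermitian matrix
\[
\bD_{\bH}(\bQ)=\bH\herm(\bI+\bH\bQ\bH\herm)^{-1}\bH .
\]

\begin{Lem}\label{lm:logdet}
Let $\bG,\bH\in\mathbb{C}^{N_R\times N_T}$ and $\bQ,\bS\in\mathbb{S}_+^{N_T}$.
Then
\begin{enumerate}
\item $|f_{\bG}(\bQ)-f_{\bH}(\bQ)|\leq
(\|\bG\|_2+\|\bH\|_2)\,\|\bG-\bH\|_2\,\tr\bQ$.
\item $f_{\bH}(\bS)-f_{\bH}(\bQ)\leq\langle\bD_{\bH}(\bQ),\bS-\bQ\rangle$, and
$\|\bD_{\bH}(\bQ)\|_F\leq\|\bH\|_F^2$.
\end{enumerate}
\end{Lem}

\begin{IEEEproof}
The matrix $\bW=(\bI+\bH\bQ\bH\herm)^{-1}$ is positive definite with
$\|\bW\|_2\leq1$. The matrix
\[
\bW(\bI+\bG\bS\bG\herm)=\bI+\bW(\bG\bS\bG\herm-\bH\bQ\bH\herm)
\]
is similar to $\bW^{1/2}(\bI+\bG\bS\bG\herm)\bW^{1/2}$, so its eigenvalues are
positive. Summing $\log\lambda\leq\lambda-1$ over these eigenvalues gives
\begin{equation}\label{eq:key}
f_{\bG}(\bS)-f_{\bH}(\bQ)\leq\tr(\bG\herm\bW\bG\,\bS)-\tr(\bH\herm\bW\bH\,\bQ).
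\end{equation}
For part 1, take $\bS=\bQ$ and note that
\[
\bG\herm\bW\bG-\bH\herm\bW\bH=\bG\herm\bW(\bG-\bH)+(\bG-\bH)\herm\bW\bH
\]
has spectral norm at most $(\|\bG\|_2+\|\bH\|_2)\|\bG-\bH\|_2$. Fact
\ref{fact:matrix} gives the bound for one sign, and exchanging $\bG$ and $\bH$
gives the other. For part 2, take $\bG=\bH$ in \eqref{eq:key} and note that
$\|\bH\herm\bW\bH\|_F\leq\|\bH\|_2\|\bW\|_2\|\bH\|_F\leq\|\bH\|_F^2$.
\end{IEEEproof}

Define $\eta=(2B+\delta)\delta$. Applying part 1 to the pairs $(\tH(t),\bH(t))$
and $(\tH(t),\mathbf{0})$ shows that, for all $t$ and all
$\bQ\in\mathbb{S}_+^{N_T}$,
\begin{align}
|\tf_t(\bQ)-f_t(\bQ)|&\leq\eta\,\tr\bQ,\label{eq:close}\\
\tf_t(\bQ)&\leq(B+\delta)^2\,\tr\bQ.\label{eq:slope}
\end{align}

The second lemma is the telescoping argument of \cite{Zinkevich}. It will be
applied once to a queue and once to a covariance.

\begin{Lem}\label{lm:projection}
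Let $\mathcal{P}_{\mathcal{K}}$ be the projection onto a nonempty closed convex
subset $\mathcal{K}$ of a Euclidean space, and let $\gamma>0$. Suppose that
$x(\tau+1)=\mathcal{P}_{\mathcal{K}}[x(\tau)+\gamma g(\tau)]$ and
$\|g(\tau)\|\leq L$ for all $\tau\geq0$. Then, for all $u\in\mathcal{K}$ and
$t>0$,
\[
\avg\langle g(\tau),u-x(\tau)\rangle\leq
\frac{\|x(0)-u\|^2}{2\gamma t}+\frac{\gamma L^2}{2}.
\]
\end{Lem}

\begin{IEEEproof}
By Fact \ref{fact:projection},
\[
\|x(\tau+1)-u\|^2\leq\|x(\tau)+\gamma g(\tau)-u\|^2
\leq\|x(\tau)-u\|^2-2\gamma\langle g(\tau),u-x(\tau)\rangle+\gamma^2L^2.
\]
Sum over $0\leq\tau<t$, use $\|x(t)-u\|^2\geq0$, and divide by $2\gamma t$.
\end{IEEEproof}

\section{Instantaneous CSIT case}\label{sec:inst}

Suppose that $\tH(t)$ is available when $\bQ(t)$ is chosen. Algorithm
\ref{alg:inst} restates \cite[Algorithm 1]{YN}. It records excess power in a
virtual queue $Z(t)$, which serves as the price of power.

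\begin{algorithm}[H]
\caption{DPP Policy for Instantaneous CSIT \cite{YN}}\label{alg:inst}
Fix $V>0$ and start from $Z(0)=0$. In slot $t\geq0$:
\begin{itemize}
\item Transmit with a maximizer $\bQ(t)$ of $V\tf_t(\bQ)-Z(t)\tr\bQ$ over
$\bQ\in\mathcal{Q}$.
\item Set $Z(t+1)=\max[0,\,Z(t)+\tr\bQ(t)-\bar P]$.
\end{itemize}
\end{algorithm}

\subsection{Performance of Algorithm \ref{alg:inst}}

\begin{Thm}\label{thm:inst}
Let $\epsilon>0$, $C=\max\{\bar P^2,(P-\bar P)^2\}$ and $V=C/(2\epsilon)$. For
all $t>0$, Algorithm \ref{alg:inst} satisfies
\begin{align*}
\avg\E[R(\tau)]&\geq R^{\text{opt}}-\epsilon-(P+\bar P)\eta,\\
\avg\tr\bQ(\tau)&\leq\bar P+
\frac{(B+\delta)^2C+2\epsilon(P-\bar P)}{2\epsilon t},
\end{align*}
where $\eta=(2B+\delta)\delta$. In particular, the average power on every sample
path is at most $\bar P+\epsilon$ once
$t\geq(B+\delta)^2C/(2\epsilon^2)+(P-\bar P)/\epsilon$.
\end{Thm}

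\begin{IEEEproof}~\newline
{\bf Proof of the first inequality:} Take any feasible policy for
\eqref{eq:adaptive}, with objective value $r$. Let $\bS(\tau)$ be its choice for
the channel $\bH(\tau)$, made with fresh randomness if the policy is randomized.
Then
\begin{align*}
f_\tau(\bS(\tau))-R(\tau)
&\overset{(a)}{\leq}\tf_\tau(\bS(\tau))-\tf_\tau(\bQ(\tau))
+\eta\big(P+\tr\bS(\tau)\big)\\
&\overset{(b)}{\leq}\frac{Z(\tau)}{V}\big(\tr\bS(\tau)-\tr\bQ(\tau)\big)
+\eta\big(P+\tr\bS(\tau)\big),
\end{align*}
where (a) uses \eqref{eq:close} twice and (b) holds because $\bQ(\tau)$ is a
maximizer. The matrix $\bS(\tau)$ is independent of $Z(\tau)\in[0,\tau P]$, and
$\E[\tr\bS(\tau)]\leq\bar P$. Therefore
\begin{equation}\label{eq:slot}
r-\E[R(\tau)]\leq\frac1V\E\big[Z(\tau)\big(\bar P-\tr\bQ(\tau)\big)\big]
+(P+\bar P)\eta.
\end{equation}
The queue follows the recursion of Lemma \ref{lm:projection} with
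$\mathcal{K}=[0,\infty)$, $\gamma=1$, $g(\tau)=\tr\bQ(\tau)-\bar P$ and $L^2=C$.
The choice $u=0=Z(0)$ gives
\[
\avg Z(\tau)\big(\bar P-\tr\bQ(\tau)\big)\leq\frac C2=V\epsilon.
\]
Now average \eqref{eq:slot} over $0\leq\tau<t$ and take the supremum of $r$ over
feasible policies.

\noindent{\bf Proof of the second inequality:} If $Z(\tau)>V(B+\delta)^2$, then
\eqref{eq:slope} makes $V\tf_\tau(\bQ)-Z(\tau)\tr\bQ$ negative at every nonzero
$\bQ\in\mathcal{Q}$. Its value at $\mathbf{0}$ is zero, so
$\bQ(\tau)=\mathbf{0}$ and the queue does not grow. In any other slot the queue
grows by at most $P-\bar P$. By induction, $Z(t)\leq V(B+\delta)^2+P-\bar P$ for
all $t$. Since $\tr\bQ(\tau)-\bar P\leq Z(\tau+1)-Z(\tau)$,
\[
\avg\tr\bQ(\tau)\leq\bar P+\frac{Z(t)}{t}
\leq\bar P+\frac{V(B+\delta)^2+P-\bar P}{t}.
\]
This is the stated bound because $V=C/(2\epsilon)$.
\end{IEEEproof}

\subsection{Discussion}

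Theorem 1 of \cite{YN} has the same parameter $V$ and the same power bound. Its
utility bound has $\phi(\delta)=2P\sqrt{N_T}\,\eta$ in place of
$(P+\bar P)\eta$. Since $P+\bar P\leq2P\sqrt{N_T}$, that theorem follows in
full. The water-filling formula of \cite{YN} remains useful for computing
$\bQ(t)$, but the queue bound needs only a comparison with $\bQ=\mathbf{0}$.

\section{Delayed CSIT case}

Suppose now that $\tH(t)$ arrives only after $\bQ(t)$ has been used. Algorithm
\ref{alg:delay} restates \cite[Algorithm 3]{YN}.\footnote{The algorithm in
\cite{YN} is printed with $\bQ(0)\in\mathcal{Q}$. Theorem 2 there asserts, and
its proof uses, that $\tr\bQ(0)\leq\bar P$, so the initial set must be read as
$\widetilde{\mathcal{Q}}$.}

\begin{algorithm}[H]
\caption{Projected Gradient Policy for Delayed CSIT \cite{YN}}\label{alg:delay}
Fix $\gamma>0$ and start from any $\bQ(0)\in\widetilde{\mathcal{Q}}$. After slot
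$t\geq0$:
\begin{itemize}
\item Receive $\tH(t)$ and form $\tD(t)=\bD_{\tH(t)}(\bQ(t))$.
\item Use $\bQ(t+1)=\mathcal{P}_{\widetilde{\mathcal{Q}}}[\bQ(t)+\gamma\tD(t)]$
in the next slot, where the projection is in the Frobenius norm.
\end{itemize}
\end{algorithm}

\subsection{Performance of Algorithm \ref{alg:delay}}

\begin{Thm}\label{thm:delay}
Let $\epsilon>0$ and $\gamma=\epsilon$. On every sample path, Algorithm
\ref{alg:delay} has $\tr\bQ(\tau)\leq\bar P$ in all slots, and for all $t>0$,
\[
\avg R(\tau)\geq\avg R^{\text{opt}}(\tau)-\frac{\bar P^2}{\epsilon t}
-\frac{(B+\delta)^4}{2}\epsilon-2\bar P\eta,
\]
where $\eta=(2B+\delta)\delta$. In particular, the gap is at most
$O(\epsilon)+2\bar P\eta$ once $t\geq1/\epsilon^2$.
\end{Thm}

\begin{IEEEproof}
The power bound holds because $\bQ(\tau)\in\widetilde{\mathcal{Q}}$. For the
utility,
\begin{align*}
\avg\big(R^{\text{opt}}(\tau)-R(\tau)\big)
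&\overset{(a)}{\leq}\avg\big(\tf_\tau(\bQ^*)-\tf_\tau(\bQ(\tau))\big)
+2\bar P\eta\\
&\overset{(b)}{\leq}\avg\langle\tD(\tau),\bQ^*-\bQ(\tau)\rangle+2\bar P\eta\\
&\overset{(c)}{\leq}\frac{\|\bQ(0)-\bQ^*\|_F^2}{2\epsilon t}
+\frac{(B+\delta)^4}{2}\epsilon+2\bar P\eta,
\end{align*}
where (a) uses \eqref{eq:close} twice; (b) is part 2 of Lemma \ref{lm:logdet}
for the channel $\tH(\tau)$, which also gives
$\|\tD(\tau)\|_F\leq(B+\delta)^2$; and (c) is Lemma \ref{lm:projection} with
$L=(B+\delta)^2$. Finally, Fact \ref{fact:matrix} gives
$\|\bQ(0)-\bQ^*\|_F^2=\|\bQ(0)\|_F^2+\|\bQ^*\|_F^2-2\tr(\bQ(0)\bQ^*)
\leq2\bar P^2$.
\end{IEEEproof}

The gap in Theorem 2 of \cite{YN} is
\[
\frac{2\bar P^2}{\epsilon t}
+\frac{(\psi(\delta)+\sqrt{N_R}B^2)^2}{2}\epsilon+2\bar P\psi(\delta),
\]
where, after collecting terms,
$\psi(\delta)=\big(\sqrt{N_R}+N_R\bar P(B+\delta)^2\big)\eta$. We have
$\eta\leq\psi(\delta)$ and
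$(B+\delta)^2=\eta+B^2\leq\psi(\delta)+\sqrt{N_R}B^2$. Thus each of the three
terms in Theorem \ref{thm:delay} is at most its counterpart, and Theorem 2 of
\cite{YN} follows in full.

\subsection{Extensions}

The proofs of both theorems are now complete. As a complement, inequality
\eqref{eq:key} also gives an error term that does not involve $B$. It reflects
the fact that $s\mapsto\log(1+s^2)$ is $1$-Lipschitz. Lipschitz estimates of
this kind are familiar from concentration bounds for MIMO mutual information
\cite{CGE}.

\begin{Lem}\label{lm:lipschitz}
In the setting of Lemma \ref{lm:logdet},
$|f_{\bG}(\bQ)-f_{\bH}(\bQ)|\leq\|\bG-\bH\|_F\sqrt{\tr\bQ}$.
\end{Lem}

\begin{IEEEproof}
The calculation is given in Appendix \ref{app:lipschitz}.
\end{IEEEproof}

This lemma can be used instead of \eqref{eq:close} in step (a) of either proof.
In Theorem \ref{thm:inst}, the term $(P+\bar P)\eta$ then becomes
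$(\sqrt P+\sqrt{\bar P})\delta$, because
$\E[\sqrt{\tr\bS(\tau)}]\leq\sqrt{\bar P}$ by Jensen's inequality. In Theorem
\ref{thm:delay}, the term $2\bar P\eta$ becomes $2\sqrt{\bar P}\,\delta$.

\section{Conclusion}

Both performance theorems of \cite{YN} follow, with smaller constants, once the
policies are analyzed on the channels that they actually observe. One tangent
inequality for $\log\det$ and one telescoping sum cover the instantaneous and
the delayed CSIT cases alike.

\appendices

\section{Linear algebra and projections}\label{app:facts}

We use freely the norm inequalities
$\|\mathbf{X}\herm\|_2=\|\mathbf{X}\|_2\leq\|\mathbf{X}\|_F$,
$\|\mathbf{X}\mathbf{Y}\|_2\leq\|\mathbf{X}\|_2\|\mathbf{Y}\|_2$ and
$\|\mathbf{X}\mathbf{Y}\|_F\leq\|\mathbf{X}\|_2\|\mathbf{Y}\|_F$ \cite{HJ}.

\begin{Fact}\label{fact:matrix}
Let $\bQ$ be positive semidefinite and $\mathbf{M}$ be Hermitian. Then
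$\|\bQ\|_F\leq\tr\bQ$ and $\tr(\mathbf{M}\bQ)\leq\|\mathbf{M}\|_2\tr\bQ$. If
$\mathbf{M}$ is also positive semidefinite, then $\tr(\mathbf{M}\bQ)\geq0$.
\end{Fact}

\begin{IEEEproof}
Write $\bQ=\sum_iq_i\mathbf{u}_i\mathbf{u}_i\herm$ with $q_i\geq0$ and
orthonormal $\mathbf{u}_i$. Then $\|\bQ\|_F^2=\sum_iq_i^2$ and
$\tr(\mathbf{M}\bQ)=\sum_iq_i\mathbf{u}_i\herm\mathbf{M}\mathbf{u}_i$.
\end{IEEEproof}

\begin{Fact}\label{fact:projection}
If $\mathcal{K}$ is a closed convex subset of a Euclidean space and
$u\in\mathcal{K}$, then $\|\mathcal{P}_{\mathcal{K}}[y]-u\|\leq\|y-u\|$ for
all $y$.
\end{Fact}

\begin{IEEEproof}
The point $p=\mathcal{P}_{\mathcal{K}}[y]$ is the closest point to $y$ on the
segment from $p$ to $u$, so $\langle y-p,u-p\rangle\leq0$. Hence
$\|y-u\|^2\geq\|y-p\|^2+\|p-u\|^2$.
\end{IEEEproof}

\section{Proof of Lemma \ref{lm:lipschitz}}\label{app:lipschitz}

Put $\bE=\bG-\bH$ and $\mathbf{A}=\bH\bQ^{1/2}$, so that
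$\bW=(\bI+\mathbf{A}\mathbf{A}\herm)^{-1}$. The singular values of
$\bW\mathbf{A}$ are $s/(1+s^2)\leq\frac12$, where $s$ ranges over the singular
values of $\mathbf{A}$. Hence
$\|\bW\bH\bQ\|_F=\|\bW\mathbf{A}\bQ^{1/2}\|_F\leq\frac12\sqrt{\tr\bQ}$. By
\eqref{eq:key} with $\bS=\bQ$, the Cauchy--Schwarz inequality and Fact
\ref{fact:matrix},
\[
f_{\bG}(\bQ)-f_{\bH}(\bQ)
\leq2\operatorname{Re}\tr(\bE\herm\bW\bH\bQ)+\tr(\bE\herm\bW\bE\bQ)
\leq\|\bE\|_F\sqrt{\tr\bQ}+\|\bE\|_F^2\tr\bQ .
\]
Cut the segment from $\bH$ to $\bG$ into $n$ equal pieces, apply this bound to
each piece, and add. The result is
$f_{\bG}(\bQ)-f_{\bH}(\bQ)\leq\|\bE\|_F\sqrt{\tr\bQ}+\frac1n\|\bE\|_F^2\tr\bQ$.
Let $n\to\infty$, and exchange $\bG$ and $\bH$ for the other sign.

\end{document}
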